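\documentclass{amsproc}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{lemdef}[theorem]{Lemma/Definition}
\theoremstyle{remark}
\newtheorem{example}{Example}

\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\on}{\operatorname}
\newcommand{\Hom}{\on{Hom}}
\newcommand{\Aut}{\on{Aut}}
\newcommand{\Bun}{\on{Bun}}
\newcommand{\Gr}{\on{Gr}}
\newcommand{\ol}{\overline}
\newcommand{\ti}{\tilde}
\newcommand{\dem}{\triangleleft}

\begin{document}

\title[Gromov-Witten invariants and Hecke modifications]{A comparison formula for Gromov-Witten\\ invariants of $G/P$ via Hecke modifications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compare the genus zero Gromov-Witten (GW) invariants of $G/P$, in equivariant $K$-theory, with Euler characteristics on spaces of Hecke modifications. In particular, every $3$-point invariant of any $G/P$ with one cominuscule insertion is an explicit classical invariant of $G/B$.
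\end{abstract}

\maketitle

Peterson's comparison formula, proved by Woodward \cite{W}, trades a count of rational curves in $G/P$ for a count of rational curves in $G/B$. The theorem of Buch, Kresch and Tamvakis \cite{BKT} and its extensions \cite{CMP,BM,CP,BCMP2} remove the curves altogether when $G/P$ is cominuscule. In this note we prove a comparison formula that applies to every $G/P$, in every degree, with any number of fixed or moving marked points. It says that two of the insertions, the degree, and the parabolic subgroup affect a GW-invariant only through one explicit element of the extended affine Weyl group. For $3$-point invariants it removes the curves as soon as \emph{one} insertion is pulled back from a cominuscule quotient of $G/P$. We do not obtain a classical formula for three arbitrary insertions. We do show that the geometric statement behind our classical formula fails for every quotient that is not cominuscule.

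Several cases of the classical formula were known. Leung and Li \cite{LL} proved it in the ordinary cohomology of type $A$ flag varieties. For cominuscule $G/P$ it is due, in its geometric form, to Knutson, Lam and Speyer \cite{KLS} and to Buch, Chaput, Mihalcea and Perrin \cite{BCMP2}. He and Lam \cite{HL} related projected Richardson varieties to affine Schubert classes, so that the isomorphisms between small quantum rings and the homology of the affine Grassmannian \cite{LS,Ka} offer another route to numerical identities for $3$-point invariants. We use none of these results. Our formula comes from a statement about the moduli spaces themselves, which is why it also covers the invariants of the large quantum ring. Families of bundles on $\P^1$ were used in a related way by Chow and Leung \cite{CL}, following Seidel and Savelyev.

Here is the plan. A map $\varphi:\P^1\to G/B$ is a reduction of the trivial $G$-bundle. Schubert conditions at $\infty$ and $0$ prescribe its position relative to two flags. At each remaining marked point, $\varphi$ determines a Hecke modification of the bundle, and it induces a reduction of smaller degree of the modified bundle. This construction can be reversed on a dense open set. So the maps giving a fixed modification are, up to birational equivalence, the reductions of the modified bundle, and these depend only on its isomorphism class. Bundles on $\P^1$ with two flags have no continuous moduli. Hence a single isomorphism class accounts for almost all the maps.

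Let $G$ be a simple complex group of adjoint type, with opposite Borel subgroups $B,B^-$, maximal torus $T=B\cap B^-$, Weyl group $W$, positive roots $R^+$ and coweight lattice $\Lambda$. Let $N$ be the unipotent radical of $B$. For a standard parabolic subgroup $P$, let $R_P^+$ be the positive roots of its Levi subgroup and $W^P$ the set of minimal representatives for $W/W_P$. We denote an element of a Weyl group and a representative of it by the same letter. For $u,v\in W/W_P$ put
$$Y(u)=\ol{B^-uP/P},\qquad X(v)=\ol{BvP/P}.$$
Their cohomology classes are written $\sigma_u,\sigma^v$, and the classes of their structure sheaves in $K_T(G/P)$ are written $\O_u,\O^v$. Their inverse images in $G/B$ are $Y(\ti u)$ and $X(\hat v)$, where $\ti u$ is the shortest lift of $u$ and $\hat v$ the longest lift of $v$.

We identify $H_2(G/B)$ with the coroot lattice in such a way that the simple coroots are effective; this is opposite to the sign in \cite{W}. The \emph{Peterson lift} of $d\in H_2(G/P)$ is the unique lift $d_B$ with $\langle\alpha,d_B\rangle\in\{0,-1\}$ for all $\alpha\in R_P^+$. By \cite[Lemma 1 and Theorem 3]{W}, the projection
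\begin{equation}\label{dom}
\Hom_{d_B}(\P^1,G/B)\to\Hom_d(\P^1,G/P)
\end{equation}
is dominant.

Fix $m\ge1$ and put $n=m+2$. Write a point of $M_{0,n}$ as $(\P^1;\infty,0,z_1,\dots,z_m)$ with $z_1=1$. Let $S$ be either $M_{0,n}$ or a general point of it, and let $\ol S$ be its closure in $\ol M_{0,n}$. The inverse image of $\ol S$ in $\ol M_{0,n}(G/P,d)$ is denoted $\ol M_d$. If non-empty, it is an irreducible projective variety with rational singularities, in which $S\times\Hom_d(\P^1,G/P)$ is open and dense \cite{FP,KP}. Choose standard parabolic subgroups $Q_1,\dots,Q_m$ containing $P$. The forgetful and evaluation maps give
$$e_\infty,e_0:\ol M_d\to G/P,\qquad e:\ol M_d\to\X:=\ol S\times G/Q_1\times\dots\times G/Q_m .$$
For $\kappa\in K_T(\X)$ define the GW-invariant
$$\langle\O_u,\O^v,\kappa\rangle_d=\chi\bigl(\ol M_d,\ e_\infty^*\O_u\cdot e_0^*\O^v\cdot e^*\kappa\bigr),$$
a virtual character of $T$. Taking all $Q_j=P$ gives every small invariant when $S$ is a point, and every large invariant when $S=M_{0,n}$.

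We now define the affine Weyl group element. Let $t$ be the coordinate on $\P^1$ and put
$$I=\{\gamma\in G[[t]]:\gamma(0)\in B\},\qquad I^-=\{\gamma\in G[t^{-1}]:\gamma(\infty)\in B^-\}.$$
The extended affine Weyl group $\widehat W$ consists of the elements $wt^\lambda$ with $w\in W$ and $\lambda\in\Lambda$. Its length function is $\ell(y)=\dim IyI/I$. For $x\in\widehat W$ and a simple affine reflection $s$, let $x\dem s$ be the shorter of $x$ and $xs$. If $y=s_{i_1}\cdots s_{i_l}\tau$ is a reduced expression with $\ell(\tau)=0$, set
$$x\dem y=(\cdots(x\dem s_{i_1})\cdots\dem s_{i_l})\,\tau .$$

A \emph{flagged bundle} is a principal $G$-bundle on $\P^1$ together with points of the associated flag bundle over $\infty$ and $0$. An element $\gamma\in G((t))$ defines a flagged bundle $\E_\gamma$. It has a frame $\eta$ on $\P^1\setminus\{0\}$ in which the flag at $\infty$ is $B^-$, and the frame $\eta\gamma$ on the formal disc at $0$, in which the flag at $0$ is $B$. We recall the Birkhoff-Grothendieck classification; see \cite{Fa} and \cite[Section 1]{HNY}. The isomorphism classes of flagged bundles correspond to the double cosets $I^-fI$ with $f\in\widehat W$. The group $\Aut(\E_f)=I^-\cap fIf^{-1}$ is connected and solvable, and $\Aut(\E_1)=T$. In the smooth stack $\Bun$ of flagged bundles, those isomorphic to $\E_f$ form a locally closed substack $\Bun^f\cong B\Aut(\E_f)$ of codimension $\ell(f)$. In particular $\Bun^1$ is open.

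Let $u,v\in W$ and $\lambda\in\Lambda$. A reduction $\varphi$ of a flagged bundle to $B$ has \emph{type} $(u,v,\lambda)$ if the following hold. The position of $\varphi(\infty)$ relative to the flag at $\infty$ is that of $uB$ relative to $B^-$. The position of $\varphi(0)$ relative to the flag at $0$ is that of $vB$ relative to $B$. For each root $\alpha$, the line bundle associated to the weight $-\alpha$ has degree $\langle\alpha,\lambda\rangle$. Thus a reduction of $\E_1$ of type $(u,v,\lambda)$ is a map $\P^1\to G/B$ of degree $\lambda$ sending $\infty$ into $B^-uB/B$ and $0$ into $BvB/B$.

\begin{lemdef}\label{gen}
Choose a dominant $\mu\in\Lambda$ such that $\mu+\lambda$ is dominant, and put
$$f=f(u,v,\lambda):=(ut^{-\mu})\dem(t^{\mu+\lambda}v^{-1}).$$
There is a family, over an affine space $A$, of flagged bundles with reductions of type $(u,v,\lambda)$, in which every such pair occurs up to isomorphism. Over a dense open subset $A^f\subset A$ the flagged bundle is isomorphic to $\E_f$, and elsewhere it is not. The element $f$ is independent of all choices.
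\end{lemdef}

\begin{proof}
Put $x=ut^{-\mu}$, $y=t^{\mu+\lambda}v^{-1}$ and $A=xIyI/I$. Since $\mu+\lambda$ is dominant, the Iwahori factorization of $I$ gives $IyI=N[[t]]\,yI$. So $A$ is parametrized by the elements
$$\gamma=xny=u\,(t^{-\mu}nt^{\mu})\,t^\lambda v^{-1},$$
where $n$ runs through a product of $\ell(y)$ affine root subgroups of $N[[t]]$. The frames $\eta u$ and $\eta\gamma v$ of $\E_\gamma$ differ by an element of $N((t))\,t^\lambda$. They therefore define a reduction of type $(u,v,\lambda)$.

Conversely, take any flagged bundle with a reduction of this type. The $B$-bundle is trivial on $\P^1\setminus\{0\}$ and on the formal disc. After changing the trivializations by constants, the two flags become $u^{-1}B^-u$ and $v^{-1}Bv$. After a further change by $T[[t]]$, the transition function is $n't^\lambda$ with $n'\in N((t))$. Every element of $N((t))$ is the product of an element of $N[t^{-1}]$ that is trivial at $\infty$ and an element of $N[[t]]$. We may thus assume that $n'\in N[[t]]\subset t^{-\mu}N[[t]]t^\mu$. Then $\gamma=un't^\lambda v^{-1}$ represents a point of $A$. The reduction is determined by its restriction to $\P^1\setminus\{0\}$, so it agrees with the one constructed above.

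Let $s$ be a simple affine reflection and $\gamma\in I^-hI$. All points but one of the projective line $\gamma(I\cup IsI)/I$ lie in $I^-(h\dem s)I/I$. Induction along a reduced word for $y$ shows that a general point of $A$ lies in $I^-fI/I$. The locus $A^f$ is locally closed and dense, hence open. If other choices give $f'$, then each of $\Bun^f$ and $\Bun^{f'}$ lies in the closure of the other, so $f=f'$.
\end{proof}

\begin{example}\label{ex1}
Let $G=PGL(3)$, with fundamental coweights $\varpi_1,\varpi_2$ and longest element $w_o\in W$. Take $u=w_o$, $v=1$, $\lambda=\varpi_2$ and $\mu=0$. We have $t^{\varpi_2}=s_2s_1\tau$ with $\ell(\tau)=0$, and both reflections shorten $w_o$ in turn. Hence
$$f(w_o,1,\varpi_2)=w_ot^{\varpi_2}=s_2\,t^{-\varpi_1}(s_2s_1)^{-1}.$$
\end{example}

Let $\omega_j$ be the sum of the fundamental coweights belonging to the simple roots outside $R_{Q_j}^+$. Near $z_j$ we use the coordinate $\zeta=t-z_j$. A \emph{modification} of a flagged bundle $\E$ at $z\in S$ is a flagged bundle $\E'$, identified with $\E$ away from $z_1,\dots,z_m$, with the following property. For each $j$ there is a frame $\xi$ of $\E$ on the formal disc at $z_j$ such that $\xi\zeta^{-\omega_j}$ is a frame of $\E'$. The modifications of $\E_1$ are parametrized by the smooth variety
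$$\Gr=S\times\Gr_1\times\dots\times\Gr_m,\qquad \Gr_j=G[[\zeta]]\,\zeta^{-\omega_j}\,G[[\zeta]]/G[[\zeta]].$$
The stabilizer of $\zeta^{-\omega_j}$ in $G[[\zeta]]$ contains $Q_j[[\zeta]]$, and its image under evaluation at $\zeta=0$ is $Q_j$. So there is a $T$-equivariant projection
$$p:\Gr\to\X,\qquad \bigl(z,(g_j\zeta^{-\omega_j})_j\bigr)\mapsto\bigl(z,(g_j(0)Q_j)_j\bigr).$$
Recall that $Q_j$ is \emph{cominuscule} if it is proper and has abelian unipotent radical. In that case $\omega_j$ is minuscule and $\Gr_j=G/Q_j$.

Let $\Gr^f\subset\Gr$ be the locus where the modified bundle is isomorphic to $\E_f$. By a \emph{model} of $\Gr^f$ we mean a projective $T$-variety with rational singularities, equivariantly birational to $\Gr^f$, on which $p$ is a morphism. Models exist by equivariant resolution of singularities.

\begin{theorem}[Comparison Formula]\label{compare}
Let $u,v\in W/W_P$ and $d\in H_2(G/P)$, and put
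\begin{equation}\label{f}
f=f(\ti u,\ \hat v,\ d_B-\omega_1-\dots-\omega_m).
\end{equation}
For every model $V$ of $\Gr^f$ and every $\kappa\in K_T(\X)$,
\begin{equation}\label{comp}
\langle\O_u,\O^v,\kappa\rangle_d=\chi(V,p^*\kappa),
\end{equation}
where the right side is zero if $\Gr^f$ is empty. In particular, the invariant depends on $(P,u,v,d)$ only through $f$. If $S$ is a point and every $Q_j$ is cominuscule, then the closure of $\Gr^f$ in $G/Q_1\times\dots\times G/Q_m$ is a model.
\end{theorem}

\begin{theorem}[Quantum Equals Classical]\label{classical}
Let $m=1$, let $Q=Q_1$ be cominuscule, put $\omega=\omega_1$, and define $f$ by \eqref{f}. If $f\notin Wt^{-\omega}W$, then $\langle\O_u,\O^v,\kappa\rangle_d=0$ for all $\kappa\in K_T(G/Q)$. Otherwise $f=a\,t^{-\omega}b^{-1}$ for unique $a\in W$ and $b\in W^Q$, and
\begin{equation}\label{kcl}
\langle\O_u,\O^v,\kappa\rangle_d=\chi\bigl(G/B,\ \O_a\cdot\O^b\cdot\kappa\bigr).
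\end{equation}
Likewise, let $w\in W^Q$ have length $\dim X(v)-\on{codim}Y(u)+(c_1(G/P),d)$. Then the cohomological invariant $\langle\sigma_u,\sigma^v,\sigma_w\rangle_d$ is zero in the first case, and in the second
\begin{equation}\label{hcl}
\langle\sigma_u,\sigma^v,\sigma_w\rangle_d=\int_{G/B}\sigma_a\cdot\sigma^b\cdot\sigma_w .
\end{equation}
\end{theorem}

Here classes on $G/Q$ are pulled back without change of notation. By associativity of the quantum product, a small cohomological invariant in which all but two insertions are cominuscule Schubert classes is a sum of products of the classical numbers \eqref{hcl}. In type $A$ the recent counting rule of Hodges and Yin \cite{HY} applies to each factor.

\begin{example}
Let $G=PGL(3)$, $P=B$ and $\omega=\varpi_1$, so that $G/Q=\P^2$. Take the point conditions $u=w_o$, $v=1$ and the degree $d=\varpi_1+\varpi_2$. Example \ref{ex1} gives $a=s_2$ and $b=s_2s_1$. Hence $\langle\sigma_{w_o},\sigma_{w_o},\sigma_{s_1}\rangle_d$ is the coefficient of $\sigma_{s_2s_1}$ in $\sigma_{s_2}\sigma_{s_1}$, which is $1$. This agrees with the term $q_1q_2$ of $\sigma_{s_1}\star\sigma_{w_o}$ in the quantum Chevalley formula.
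\end{example}

Theorems \ref{compare} and \ref{classical} will be deduced at the end of the note from Theorem \ref{fiber}. Put
$$M_d(u,v)=S\times\{\varphi\in\Hom_d(\P^1,G/P):\ \varphi(\infty)\in Y(u),\ \varphi(0)\in X(v)\}.$$
Given $(z,\varphi)$, lift $\varphi$ on the formal disc at $z_j$ to an element $g_j\in G[[\zeta]]$. Since $P\subset Q_j$, the point $g_j\zeta^{-\omega_j}$ of $\Gr_j$ is independent of the lift. We obtain a $T$-equivariant morphism
$$\varepsilon:M_d(u,v)\to\Gr,\qquad p\circ\varepsilon=e .$$

\begin{theorem}\label{fiber}
Define $f$ by \eqref{f}. Then $M_d(u,v)$ is non-empty if and only if $\Gr^f$ is. In that case both are irreducible, and $\Gr^f$ is smooth of codimension $\ell(f)$ in $\Gr$. Moreover, $\varepsilon$ maps a dense open subset of $M_d(u,v)$ onto a dense open subset of $\Gr^f$, with irreducible unirational fibers.
\end{theorem}

It may help to see the mechanism first for vector bundles. Let $G=PGL(r)$ and $m=1$, and let $G/Q$ be the Grassmannian of $k$-planes. The modification attached to a $k$-plane $L$ is the sheaf $E_L\subset\O^r$ of sections whose value at $1$ lies in $L$. A map to $G/B$ is a flag of subbundles $F_i\subset\O^r$. If the fiber of $F_k$ at $1$ is $L$, then $F_i\cap E_L$ has degree $\deg F_i-\max(0,i-k)$. Conversely, a flag of subbundles of $E_L$ with these degrees arises in this way exactly when its $k$-th step is transverse at $1$ to the kernel of $E_L|_1\to\C^r$. This is an open condition. So the maps passing through $L$ form an open subset of a variety that depends only on the isomorphism class of $E_L$ with its two flags.

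For the general case we need three lemmas. The first is a standard form of transversality.

\begin{lemma}\label{kleiman}
Let $M$ be an irreducible $G$-variety with an equivariant morphism to $G/P\times G/P$, and let $M'\subset M$ be a $G$-stable dense open subset. The inverse image $M(u,v)$ of $Y(u)\times X(v)$ is empty or has pure expected dimension. The points of $M'$ lying over the open Schubert cells are dense in it. If $M$ has rational singularities, then so does $M(u,v)$, and the class of its structure sheaf is the pull-back of $\O_u\boxtimes\O^v$.
\end{lemma}

\begin{proof}
Replace $Y(u)\times X(v)$ by a general translate under $G\times G$. Then the statements on dimension and density follow from Kleiman's theorem \cite{Kl}, and the statement on singularities from \cite[Theorem 2.5]{BCMP1}. The higher Tor sheaves vanish because the varieties are Cohen-Macaulay, $G/P\times G/P$ is smooth, and the dimension is as expected. Finally $Y(u)\times X(v)$ is stable under $B^-\times B$, so a general translate of it is a translate by the diagonal copy of $G$.
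\end{proof}

\begin{lemma}\label{unirat}
Let $u,v\in W$, $\lambda\in\Lambda$ and $f=f(u,v,\lambda)$. The variety $\mathcal R$ of reductions of $\E_f$ of type $(u,v,\lambda)$ is non-empty, irreducible and unirational.
\end{lemma}

\begin{proof}
Consider the family of Lemma \ref{gen}. The isomorphisms from $\E_f$ to its members form an $\Aut(\E_f)$-torsor $\ti A$ over $A^f$. The group is connected and solvable, so the torsor is Zariski locally trivial and $\ti A$ is an irreducible rational variety. Pulling back the reduction along the isomorphism gives a morphism $\ti A\to\mathcal R$. It is surjective because every pair occurs in the family.
\end{proof}

Let $\E'$ be a modification of $\E$. A reduction $\varphi$ of either bundle to $B$ extends uniquely to the other, since $G/B$ is complete. Call $(\E,\E',\varphi)$ \emph{aligned} if the frames $\xi$ in the definition of a modification can be chosen to be frames of the $B$-bundle $\varphi$.

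\begin{lemma}\label{align}
Fix $z\in S$.
\begin{enumerate}
\item[(a)] Given $\E$ and a reduction $\varphi$ of type $(u,v,\lambda)$, exactly one modification $\E'$ is aligned. As a reduction of $\E'$, $\varphi$ has type $(u,v,\lambda-\sum_j\omega_j)$.
\item[(b)] Given $\E'$ and a reduction $\varphi$, the bundles $\E$ of which $\E'$ is a modification form a smooth irreducible variety. The aligned ones form a dense open subset. In families these varieties form a fiber bundle and an open sub-bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
Uniqueness in (a) holds because $B[[\zeta]]$ fixes the point $\zeta^{-\omega_j}$ of $\Gr_j$. If $\xi$ is a frame of $\varphi$ in $\E$, then $\xi\zeta^{-\omega_j}$ is a frame of $\varphi$ in $\E'$. This change of frame multiplies the local generator of the line bundle of weight $-\alpha$ by $\zeta^{\langle\alpha,\omega_j\rangle}$, and so lowers its degree by $\langle\alpha,\omega_j\rangle$. Nothing changes at $0$ and $\infty$.

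For (b), choose frames of $\varphi$ in $\E'$ at the points $z_j$. The possible $\E$ are then parametrized by the product of the $G[[\zeta]]$-orbits of the points $\zeta^{\omega_j}$ in the affine Grassmannian. The aligned ones are parametrized by the product of their $B[[\zeta]]$-orbits. The stabilizer of $\zeta^{\omega_j}$ contains $B^-[[\zeta]]$, and $B[[\zeta]]\,B^-[[\zeta]]$ is the inverse image of the open cell $BB^-\subset G$. So the smaller orbit is open and dense in the larger. A change of frames acts through $B[[\zeta]]$, which gives the statement for families.
\end{proof}

We now prove Theorem \ref{fiber}. By Lemma \ref{align}(b), the stack of triples $(z,\E,\E')$, with $\E'$ a modification of $\E$ at $z$, is smooth over $\Bun$ by way of $\E'$. Its open substack where $\E\cong\E_1$ is $[\Gr/T]$. Therefore the classifying map
\begin{equation}\label{smooth}
\Gr\to\Bun
\end{equation}
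is smooth. It follows that $\Gr^f$, if non-empty, is smooth of codimension $\ell(f)$.

Suppose first that $P=B$, and put $\lambda=d-\sum_j\omega_j$. Let $M^\circ\subset M_d(u,v)$ be the locus where $\varphi(\infty)$ and $\varphi(0)$ lie in the open cells. It is dense, by Lemma \ref{kleiman}. Let $Z$ be the reduced scheme of pairs consisting of a point of $\Gr$ and a reduction of type $(u,v,\lambda)$ of the corresponding modified bundle. By Lemma \ref{align}, the map
$$M^\circ\to Z,\qquad (z,\varphi)\mapsto(\varepsilon(z,\varphi),\varphi)$$
identifies $M^\circ$ with the open subset of aligned pairs. The fiber of $Z\to\Gr$ over any point of $\Gr^f$ is isomorphic to the variety $\mathcal R$ of Lemma \ref{unirat}.

To study $Z$ we reverse the modification. Take the family over $A$ given by Lemma \ref{gen} for the type $(u,v,\lambda)$. Let $H\to S\times A$ be the fiber bundle whose fiber over $(z,(\E',\varphi))$ consists of the $\E$ of which $\E'$ is a modification at $z$. The variety $H$ is irreducible. The aligned locus and the inverse image of $A^f$ are dense and open in it. Let $H_1\subset H$ be the open subset where $\E\cong\E_1$, and let $\ti H\to H_1$ be the $T$-torsor of isomorphisms $\E_1\to\E$. A point of $\ti H$ exhibits $\E'$ as a modification of $\E_1$ equipped with a reduction. This gives a morphism $\ti H\to Z$. It is surjective, again because every pair $(\E',\varphi)$ occurs in the family.

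If $H_1$ is empty, then so are $Z$, $M^\circ$ and $\Gr^f$. Otherwise $\ti H$ is irreducible, and its general point is aligned and lies over $A^f$. Hence $Z$ is irreducible, $M^\circ$ is dense in $Z$, and the inverse image $Z^f$ of $\Gr^f$ is dense in $Z$. Being locally closed, $Z^f$ is open. It maps onto $\Gr^f$, which is therefore non-empty and irreducible. The non-empty fibers of the dominant map $M^\circ\cap Z^f\to\Gr^f$ are open subsets of $\mathcal R$, so they are irreducible and unirational. This proves the theorem for $P=B$.

For general $P$, the variety $M_{d_B}(\ti u,\hat v)$ is the inverse image of $M_d(u,v)$ under \eqref{dom}. The image of \eqref{dom} contains a $G$-stable dense open set. So by Lemma \ref{kleiman} the map
$$M_{d_B}(\ti u,\hat v)\to M_d(u,v)$$
is dominant, and it commutes with $\varepsilon$. Thus the two varieties are empty or non-empty together. In the latter case $M_d(u,v)$ is irreducible and dominates $\Gr^f$. Its general fiber over $\Gr^f$ is dominated by the corresponding fiber of $M_{d_B}(\ti u,\hat v)$, and so is irreducible and unirational. Theorem \ref{fiber} is proved.

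Next we identify the strata $\Gr^f$ for one cominuscule insertion. For any standard parabolic $Q$ and $b\in W^Q$, the cell $BbB/B$ maps isomorphically onto $BbQ/Q$. So $G/Q$ is the disjoint union of the images $\Pi^\circ_{a,b}$ of the open Richardson varieties $(B^-aB\cap BbB)/B$, where $a\le b$ and $b\in W^Q$. Their closures $\Pi_{a,b}$ are the \emph{projected Richardson varieties} \cite{KLS2}, and $\dim\Pi_{a,b}=\ell(b)-\ell(a)$. The labelling by affine Weyl group elements in the next lemma is that of \cite{KLS,HL}.

\begin{lemma}\label{rich}
In the setting of Theorem \ref{classical}, $\Gr^f=\Pi^\circ_{a,b}$ if $f=at^{-\omega}b^{-1}$ with $a\le b$ and $b\in W^Q$. For all other $f$, the locus $\Gr^f$ is empty.
\end{lemma}

\begin{proof}
A point of $\Pi^\circ_{a,b}$ has representatives $g_\infty\in B^-a$ and $g_0\in Bb$ with $\beta:=g_\infty^{-1}g_0\in B$. The modified bundle has the frames
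$$g_\infty(1-t^{-1})^{-\omega}a^{-1}\ \text{ on }\P^1\setminus\{0\},\qquad g_0(t-1)^{-\omega}b^{-1}\ \text{ on }\P^1\setminus\{\infty\}.$$
The first takes a value in $B^-$ at $\infty$, and the second a value in $B$ at $0$. So the bundle is $\E_\gamma$ for
$$\gamma=a\,t^{-\omega}\beta(t)\,b^{-1},\qquad \beta(t)=(t-1)^{\omega}\beta\,(t-1)^{-\omega}\in B[t].$$
Write $\beta(t)=\beta_U\beta_L\,k(t)$, where $k(0)=1$, $\beta_U$ lies in the unipotent radical of $Q$, and $\beta_L$ lies in the intersection of $B$ with the Levi subgroup of $Q$. Then
$$\gamma=\bigl(a\,t^{-\omega}\beta_Ut^{\omega}a^{-1}\bigr)\cdot a\,t^{-\omega}b^{-1}\cdot\bigl(b\,\beta_L\,k(t)\,b^{-1}\bigr).$$
The first factor lies in $G[t^{-1}]$ and is trivial at $\infty$, so it belongs to $I^-$. The last belongs to $I$, because $b\in W^Q$ sends $R_Q^+$ into $R^+$. Hence $\Pi^\circ_{a,b}\subset\Gr^f$ for $f=at^{-\omega}b^{-1}$. This element equals $ab^{-1}t^{-b\omega}$, so it determines $b\in W^Q$ and then $a$. Since the $\Pi^\circ_{a,b}$ cover $G/Q$, the lemma follows.
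\end{proof}

Theorem \ref{fiber} and Lemma \ref{rich} give one half of the following characterization of cominuscule varieties.

\begin{proposition}\label{sharp}
Let $P=B$ and $m=1$, and let $Q\ne G$ be a standard parabolic subgroup. The closure of $e(M_d(u,v))$ in $G/Q$ is empty or a projected Richardson variety for all $u,v,d$ if and only if $Q$ is cominuscule.
\end{proposition}

\begin{proof}
It remains to prove ``only if''. Let $\theta$ be the highest root, and let $\Theta$ be the set of $\alpha\in R^+$ with $\langle\alpha,\theta^\vee\rangle=1$. The inversion set of $s_\theta$ is $\Theta\cup\{\theta\}$, and $(c_1(G/B),\theta^\vee)=|\Theta|+2$. So $M_{\theta^\vee}(s_\theta,1)$ has expected dimension one. It contains the parametrizations of the $T$-stable curve joining $1$ and $s_\theta$, and it is irreducible by Theorem \ref{fiber}. The closure of its image is therefore the $T$-stable curve in $G/Q$ joining $Q$ and $s_\theta Q$, whose tangent weights are $\pm\theta$.

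Suppose this curve is $\Pi_{a,b}$. Then $\ell(b)-\ell(a)=1$. Comparing tangent weights gives $b=s_\theta a$, and comparing fixed points gives $a\in W_Q$. So $s_\theta=ba^{-1}$ is the parabolic factorization of $s_\theta$. Consequently $\ell(a)$ counts the inversions of $s_\theta$ inside $R_Q^+$, and $\ell(b)$ counts those outside. Now $\Theta$ is the union of the pairs of positive roots with sum $\theta$, and each pair has at least one member outside $R_Q^+$. Hence $\ell(b)-\ell(a)=1+2c$, where $c$ is the number of pairs with both members outside $R_Q^+$. We conclude that $c=0$.

Let $\mathfrak u$ be the nilradical of the Lie algebra of $Q$. We have shown that $\theta$ is not a weight of $[\mathfrak u,\mathfrak u]$. Every non-zero $B$-submodule of the adjoint representation has $\theta$ as a weight, so $\mathfrak u$ is abelian.
\end{proof}

We now prove Theorem \ref{compare}. Let $\ol M\subset\ol M_d$ be the inverse image of $Y(u)\times X(v)$. By Lemma \ref{kleiman}, $\ol M$ has rational singularities and contains $M_d(u,v)$ as a dense open subset, and
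$$\langle\O_u,\O^v,\kappa\rangle_d=\chi(\ol M,e^*\kappa).$$
By Theorem \ref{fiber}, $\ol M$ is empty exactly when $\Gr^f$ is, so we may assume that neither is empty. Then $\ol M$ is irreducible, and $\varepsilon$ defines a dominant equivariant rational map from $\ol M$ to the model $V$. Choose an equivariant resolution $\widetilde M$ of the closure of its graph, with projections
$$\pi:\widetilde M\to\ol M,\qquad h:\widetilde M\to V,\qquad e\circ\pi=p\circ h .$$
Since $\ol M$ has rational singularities, $R\pi_*\O_{\widetilde M}=\O_{\ol M}$. A general fiber of $h$ is smooth, projective, and birational to a general fiber of $\varepsilon$. It is thus connected and unirational, so its structure sheaf has no higher cohomology. A theorem of Koll\'ar \cite[Theorem 7.1]{Ko} states that a surjection with such general fibers, from a smooth projective variety onto a projective variety with rational singularities, satisfies $Rh_*\O_{\widetilde M}=\O_V$. Both isomorphisms are canonical, hence $T$-equivariant. The projection formula gives
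$$\chi(\ol M,e^*\kappa)=\chi(\widetilde M,h^*p^*\kappa)=\chi(V,p^*\kappa),$$
which is \eqref{comp}.

For the last assertion of the theorem we show that the closure of $\Bun^f$ has rational singularities. For $y\in\widehat W$ the classifying map $IyI/I\to\Bun$ is smooth, because the Lie algebras of $I$ and $I^-$ together span the loop algebra. These maps cover $\Bun$. The inverse image in $IyI/I$ of the closure of $\Bun^f$ is an open subset of a Richardson variety in the affine flag variety. Such varieties have rational singularities by Kumar and Schwede \cite{KS}. Since \eqref{smooth} is smooth, the closure of $\Gr^f$ in $\Gr$ has rational singularities too. When $S$ is a point and the $Q_j$ are cominuscule, $\Gr=\X$ is projective, so this closure is a model.

Finally we prove Theorem \ref{classical}. By Lemma \ref{rich} and Theorem \ref{fiber}, $\ol M$ is empty unless $f=at^{-\omega}b^{-1}$ with $a\le b$. The right sides of \eqref{kcl} and \eqref{hcl} also vanish when $a\not\le b$. If $a\le b$, the Richardson variety $Y(a)\cap X(b)\subset G/B$ has rational singularities, and its structure sheaf has class $\O_a\cdot\O^b$ \cite{Br}. It maps birationally onto $\Pi_{a,b}$, so it is a model of $\Gr^f$, and \eqref{kcl} follows from \eqref{comp}.

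In cohomology, $\ell(w)=\dim\ol M$, and $e$ maps $\ol M$ onto $\Pi_{a,b}$ with irreducible general fiber. If $\dim\Pi_{a,b}<\dim\ol M$, both sides of \eqref{hcl} vanish. Otherwise $e$ is birational onto $\Pi_{a,b}$, and both sides equal the degree of $\sigma_w$ on $\Pi_{a,b}$. This finishes the proof.

\begin{thebibliography}{99}

\bibitem{Br} M. Brion, \emph{Positivity in the Grothendieck group of complex flag varieties}, J. Algebra \textbf{258} (2002), 137--159.

\bibitem{BCMP1} A. S. Buch, P.-E. Chaput, L. C. Mihalcea and N. Perrin, \emph{Finiteness of cominuscule quantum $K$-theory}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{46} (2013), 477--494.

\bibitem{BCMP2} A. S. Buch, P.-E. Chaput, L. C. Mihalcea and N. Perrin, \emph{Projected Gromov-Witten varieties in cominuscule spaces}, Proc. Amer. Math. Soc. \textbf{146} (2018), 3647--3660.

\bibitem{BKT} A. S. Buch, A. Kresch and H. Tamvakis, \emph{Gromov-Witten invariants on Grassmannians}, J. Amer. Math. Soc. \textbf{16} (2003), 901--915.

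\bibitem{BM} A. S. Buch and L. C. Mihalcea, \emph{Quantum $K$-theory of Grassmannians}, Duke Math. J. \textbf{156} (2011), 501--538.

\bibitem{CMP} P.-E. Chaput, L. Manivel and N. Perrin, \emph{Quantum cohomology of minuscule homogeneous spaces}, Transform. Groups \textbf{13} (2008), 47--89.

\bibitem{CP} P.-E. Chaput and N. Perrin, \emph{Rationality of some Gromov-Witten varieties and application to quantum $K$-theory}, Commun. Contemp. Math. \textbf{13} (2011), 67--90.

\bibitem{CL} C. H. Chow and N. C. Leung, \emph{Quantum $K$-theory of $G/P$ and $K$-homology of affine Grassmannian}, arXiv:2201.12951.

\bibitem{Fa} G. Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. \textbf{5} (2003), 41--68.

\bibitem{FP} W. Fulton and R. Pandharipande, \emph{Notes on stable maps and quantum cohomology}, Proc. Sympos. Pure Math. \textbf{62}, Part 2 (1997), 45--96.

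\bibitem{HL} X. He and T. Lam, \emph{Projected Richardson varieties and affine Schubert varieties}, Ann. Inst. Fourier \textbf{65} (2015), 2385--2412.

\bibitem{HNY} J. Heinloth, B.-C. Ng\^o and Z. Yun, \emph{Kloosterman sheaves for reductive groups}, Ann. of Math. \textbf{177} (2013), 241--310.

\bibitem{HY} R. Hodges and H. Yin, \emph{The weight of three flags}, arXiv:2612.45309.

\bibitem{Ka} S. Kato, \emph{Loop structure on equivariant $K$-theory of semi-infinite flag manifolds}, arXiv:1805.01718.

\bibitem{KP} B. Kim and R. Pandharipande, \emph{The connectedness of the moduli space of maps to homogeneous spaces}, Symplectic geometry and mirror symmetry, World Scientific, 2001, 187--201.

\bibitem{Kl} S. L. Kleiman, \emph{The transversality of a general translate}, Compositio Math. \textbf{28} (1974), 287--297.

\bibitem{KLS} A. Knutson, T. Lam and D. E. Speyer, \emph{Positroid varieties: juggling and geometry}, Compos. Math. \textbf{149} (2013), 1710--1752.

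\bibitem{KLS2} A. Knutson, T. Lam and D. E. Speyer, \emph{Projections of Richardson varieties}, J. Reine Angew. Math. \textbf{687} (2014), 133--157.

\bibitem{Ko} J. Koll\'ar, \emph{Higher direct images of dualizing sheaves I}, Ann. of Math. \textbf{123} (1986), 11--42.

\bibitem{KS} S. Kumar and K. Schwede, \emph{Richardson varieties have Kawamata log terminal singularities}, Int. Math. Res. Not. (2014), 842--864.

\bibitem{LS} T. Lam and M. Shimozono, \emph{Quantum cohomology of $G/P$ and homology of affine Grassmannian}, Acta Math. \textbf{204} (2010), 49--90.

\bibitem{LL} N. C. Leung and C. Li, \emph{Classical aspects of quantum cohomology of generalized flag varieties}, Int. Math. Res. Not. (2012), 3706--3722.

\bibitem{W} C. T. Woodward, \emph{On D. Peterson's comparison formula for Gromov-Witten invariants of $G/P$}, Proc. Amer. Math. Soc. \textbf{133} (2005), 1601--1609.

\end{thebibliography}

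\end{document}
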